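\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dd}{\mathcal D}
\newcommand{\Rr}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\newcommand{\zdet}{\det\nolimits_{\zeta}}

\begin{document}

\title[Adiabatic Decomposition by a Resolvent Identity]
{Adiabatic Decomposition of the $\z$-determinant of the Dirac Laplacian
by a Resolvent Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Park and Wojciechowski on the
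adiabatic decomposition of the $\z$-determinant of a Dirac Laplacian with
an invertible tangential operator. An algebraic identity shows that cutting
the manifold changes the resolvent in the same way as cutting the infinite
cylinder does, up to an error which is exponentially small in trace norm.
On the cylinder the change has rank two in each tangential mode, and the
constant $2^{-\z_{B^2}(0)}$ comes from one residue. The argument needs
neither heat kernel estimates nor a gluing formula for determinants.
\end{abstract}

\maketitle

\section*{Results}

Let $M=M_1\cup_Y M_2$ be a closed Riemannian manifold of dimension $n$,
divided into two parts by a hypersurface $Y$, and let $\Dd$ be a compatible
Dirac operator on a Clifford bundle $S$ over $M$. All structures are taken
to be products near $Y$, so that there
\[
\Dd=G(\partial_u+B),\qquad \Dd^2=-\partial_u^2+B^2 .
\]
The normal coordinate $u$ increases towards $M_2$. The tangential operator
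$B$ is a self-adjoint Dirac operator on $Y$, and the bundle map $G$
satisfies $G^*=-G$, $G^2=-1$, $GB=-BG$. We stretch $M$ by setting
\begin{gather*}
M_{1,R}=M_1\cup([-R,0]\times Y),\qquad M_{2,R}=([0,R]\times Y)\cup M_2,\\
M_R=M_{1,R}\cup M_{2,R},
\end{gather*}
and we write $M_{i,\infty}$ for $M_i$ with a half-infinite cylinder
attached. The natural extensions of $\Dd$ are denoted by $\Dd_{i,R}$,
$\Dd_R$ and $\Dd_{i,\infty}$. Our standing hypothesis is that of
\cite{PW02}:
\begin{equation}\label{e:ass}
\ker B=\{0\},\qquad
\ker_{L^2}\Dd_{1,\infty}=\{0\},\qquad \ker_{L^2}\Dd_{2,\infty}=\{0\}.
\end{equation}

We consider two ways of cutting $M_R$ at $u=0$. Let $\Pi_>$ and $\Pi_<$ be
the positive and negative spectral projections of $B$, and let
$P_\pm=\frac12(1\mp iG)$. In the \emph{Atiyah--Patodi--Singer case} we put
$P=\Pi_>$ and $\e=1$. In the \emph{chiral case} we put $P=P_+$ and $\e=0$.
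We compare two operators in $L^2(M_R;S)$. The first is $\Delta=\Dd_R^2$,
with domain $H^2(M_R;S)$. The second, $\Delta_P$, acts as $\Dd^2$ on the
sections $f\in H^2(M_{1,R};S)\oplus H^2(M_{2,R};S)$ which satisfy
\begin{equation}\label{e:bc}
\begin{aligned}
(1-P)f&=0, &\quad P(\partial_u+B)f&=0 &\quad&\text{at } u=0^-,\\
Pf&=0, &\quad (1-P)(\partial_u+B)f&=0 &\quad&\text{at } u=0^+.
\end{aligned}
\end{equation}
It is the direct sum of an operator on $M_{1,R}$ and an operator on
$M_{2,R}$. In the notation of \cite{PW02},
\[
\Delta_{\Pi_>}=\Dd^2_{1,R,\Pi_<}\oplus\Dd^2_{2,R,\Pi_>},\qquad
\Delta_{P_+}=\Delta_{1,R,-}\oplus\Delta_{2,R,+}.
\]

Apart from interior elliptic estimates and Rellich's lemma, we use only the
classical facts which make the determinants meaningful. First, $\Delta$ and
$\Delta_P$ are self-adjoint on these domains, have discrete spectrum, and
have quadratic form $\|\Dd f\|^2$ (see \cite{APS,BW}). Second, let $A$ be
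$\Delta$, $B^2$, or one of the two summands of $\Delta_P$. Then the sum
$\z_A(s)=\sum\mu^{-s}$ over the nonzero eigenvalues of $A$ converges for
$\re s>n/2$, and it has a meromorphic continuation which is regular at
$s=0$ (see \cite{Gi,GS}). By definition $\zdet A=e^{-\z_A'(0)}$.

The following two theorems are due to Park and Wojciechowski \cite{PW02},
who state them for odd $n$. The second is the main result of their paper.
The parity of $n$ plays no role below.

\begin{thm}\label{t:chiral}
If \eqref{e:ass} holds, then
\[
\lim_{R\to\infty}
\frac{\zdet\Dd_R^2}{\zdet\Delta_{1,R,-}\cdot\zdet\Delta_{2,R,+}}=1 .
\]
\end{thm}

\begin{thm}\label{t:aps}
If \eqref{e:ass} holds, then
\[
\lim_{R\to\infty}
\frac{\zdet\Dd_R^2}{\zdet\Dd^2_{1,R,\Pi_<}\cdot\zdet\Dd^2_{2,R,\Pi_>}}
=2^{-\z_{B^2}(0)} .
\]
\end{thm}

The proof in \cite{PW02} follows the heat equation method of Douglas and
Wojciechowski \cite{DW}. It starts from a spectral gap and from Gaussian
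bounds on the heat kernels, both uniform in $R$ and both quoted from
earlier work. It then separates small and large times, applies Duhamel's
principle, and computes the Mellin transform of the Atiyah--Patodi--Singer
heat trace on a half-cylinder.

Lee \cite{Lee2} gave a different proof of Theorem \ref{t:aps}, valid in
every dimension. It rests on the gluing formula of Burghelea, Friedlander
and Kappeler \cite{BFK}, on the value of the constant in that formula, and
on the adiabatic theorem for the Dirichlet condition \cite{Lee1}. It also
requires a second formula of the same type, comparing Robin and Dirichlet
conditions, whose constant has to be found by another asymptotic expansion.

We replace these tools by the identity of Proposition \ref{p:id} and by the
Green functions of $-d^2/du^2+\la^2$. The spectral gap is proved along the
way. What comes out is a comparison of the $\z$-functions themselves.

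\begin{thm}\label{t:zeta}
Assume \eqref{e:ass}. For large $R$ the operators $\Delta$ and $\Delta_P$
are invertible, and
\begin{equation}\label{e:zeta}
\z_{\Delta_P}(s)-\z_{\Delta}(s)=\e\,F(s)\,\z_{B^2}(s)+\theta_R(s),
\qquad \re s>-\tfrac12 .
\end{equation}
Here $F$ is a universal function, holomorphic in this half-plane, with
$F(0)=0$ and $F'(0)=-\ln2$. The function $\theta_R$ is entire, and for some
$\delta>0$ it is $O(e^{-\delta R})$ uniformly on compact sets.
\end{thm}

Differentiating \eqref{e:zeta} at $s=0$ gives
\[
\ln\zdet\Delta-\ln\zdet\Delta_P
=-\e\ln2\cdot\z_{B^2}(0)+O(e^{-\delta R}).
\]
This is Theorem \ref{t:chiral} for $\e=0$ and Theorem \ref{t:aps} for
$\e=1$, with an exponential rate of convergence. It remains to prove
Theorem \ref{t:zeta}. Section 1 contains the gap and the identity, and
Section 2 contains the one-dimensional computation.

\begin{rem}
The idea of comparing a long neck with the infinite cylinder belongs to
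Singer \cite{Si} and to Douglas and Wojciechowski \cite{DW}. The pairing of
a Dirichlet with a Robin condition in each mode is used in
\cite[Section 2]{Lee2}. The closest precedent for Theorem \ref{t:zeta} is
its analogue for the Dirichlet condition, which Kirsten and Loya \cite{KL}
proved using a gluing formula and the $b$-calculus. Further gluing and
surgery formulas for determinants are in \cite{LP,MM}.

The devices we use are familiar in other settings. See \cite{Sc} for
relative $\z$-functions as contour integrals of resolvent differences, and
\cite[Lemma 7.2]{KLP} for patching resolvents modulo the trace class.
Proposition \ref{p:id} is a form of the geometric resolvent identity. Its
two-sided shape is that of an identity of Vodev \cite{Vo} in scattering
theory, which compares two values of the spectral parameter where we
compare two boundary conditions.
\end{rem}

\section{A Resolvent Identity. Passage to the Cylinder}

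In both cases $P$ commutes with $B^2$. We fix an orthonormal basis
$\{\phi_k\}$ of $L^2(Y;S|_Y)$ consisting of common eigensections, with
$B^2\phi_k=\la_k^2\phi_k$ and $0<\la_1\le\la_2\le\cdots$. For
$f=\sum f_k(u)\phi_k$, the conditions \eqref{e:bc} say that at $u=0$
\begin{equation}\label{e:mode}
f_k=0\ \text{ on one side},\qquad
\frac{df_k}{d|u|}=\e\la_kf_k\ \text{ on the other side}.
\end{equation}
The second side, which we call the \emph{Robin side}, is $u<0$ if
$P\phi_k=\phi_k$, and $u>0$ if $P\phi_k=0$. To check \eqref{e:mode}, use
$B\phi_k=\pm\la_k\phi_k$ when $P=\Pi_>$, and $P_\pm B=BP_\mp$ when $P=P_+$.

Let $h_k$ be the operator $-d^2/du^2+\la_k^2$ on the line, and let
$h_{k,P}$ be the same expression on the two half-lines with the conditions
\eqref{e:mode}. Both are self-adjoint in $L^2(\RR)$. Integration by parts
shows that both are $\ge\la_k^2$, since the boundary term
$\e\la_k|f_k(0)|^2$ is nonnegative. Thus we obtain self-adjoint operators
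on the cylinder $\RR\times Y$,
\begin{equation}\label{e:model}
H=\bigoplus_k h_k\ge\la_1^2,\qquad H_P=\bigoplus_k h_{k,P}\ge\la_1^2 .
\end{equation}
For $h=h_k$ or $h=h_{k,P}$, the bound $h\ge\la_k^2$ gives
$\la_k^2\|f_k\|+\|f_k''\|\le3\|hf_k\|$. Hence $\dom H$ is the Sobolev space
$H^2(\RR\times Y;S)$, and $\dom H_P$ consists of the sections of class
$H^2$ on each half-cylinder which satisfy \eqref{e:bc}.

For $R\ge2$ choose $\chi\in C_c^\infty(-R,R)$ equal to $1$ on $[-R+1,R-1]$,
with $\chi$, $\chi'$, $\chi''$ bounded independently of $R$. Put
\[
E=[-\partial_u^2,\chi]=-\chi''-2\chi'\partial_u .
\]
The operators $\chi$ and $E$ live on the neck $[-R,R]\times Y$, so they
carry sections from $M_R$ to the cylinder and back. Multiplication by
$\chi$ maps $\dom\Delta$ into $\dom H$, and $\dom\Delta_P$ into $\dom H_P$.

The first statement is known (see \cite{DW,Mu,CLM}). We include a proof by
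the usual compactness argument.

\begin{prop}\label{p:gap}
There are $c>0$ and $R_0\ge2$ such that $\Delta$, $\Delta_P$, $H$ and $H_P$
are all $\ge2c$ for $R\ge R_0$.
\end{prop}

\begin{proof}
By \eqref{e:model} only $\Delta$ and $\Delta_P$ are in question. If the
claim fails for one of them, it has unit eigensections $f_j$ on $M_{R_j}$,
with $R_j\to\infty$ and with eigenvalues $\mu_j\to0$. Applying
\eqref{e:model} to $\chi f_j$, we get
$\la_1^2\|\chi f_j\|\le\|\mu_j\chi f_j+Ef_j\|$, and so
\begin{equation}\label{e:gap}
1\le\|(1-\chi)f_j\|+\la_1^{-2}\|\mu_j\chi f_j+Ef_j\| .
\end{equation}
Regard $M_{1,R_j}\sqcup M_{2,R_j}$ as a subset of
$X=M_{1,\infty}\sqcup M_{2,\infty}$ and extend $f_j$ by zero. After passing
to a subsequence, $f_j$ has a weak limit $f\in L^2(X;S)$. Since
$\|\Dd f_j\|^2=\mu_j$ on these subsets, which exhaust $X$, we have
$\Dd f=0$. Thus $f=0$ by \eqref{e:ass}. Interior estimates for
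$\Dd^2f_j=\mu_jf_j$ bound $f_j$ in $H^2$ on each compact set, so by
Rellich's lemma $f_j\to0$ in $H^1$ on each compact set. But $(1-\chi)f_j$
and $Ef_j$ are supported within distance $1$ of $M_1\sqcup M_2$. Hence the
right side of \eqref{e:gap} tends to $0$, a contradiction.
\end{proof}

From now on $R\ge R_0$, $2c\le\la_1^2$, and $w$ lies on the line
$\ell=\{\re w=c\}$. Vertical lines are oriented upwards, and powers and
logarithms have their principal values. Note that
\begin{equation}\label{e:dist}
|\mu-w|\ge|w|\ge c\qquad\text{for }\mu\ge2c .
\end{equation}
Define
\[
\Rr=(\Delta-w)^{-1},\quad \Rr_P=(\Delta_P-w)^{-1},\quad
K=(H_P-w)^{-1}-(H-w)^{-1}.
\]

\begin{prop}\label{p:id}
The resolvents satisfy
\begin{equation}\label{e:id}
\Rr_P-\Rr=(\chi-\Rr_PE)\,K\,(\chi+E\Rr).
\end{equation}
\end{prop}

\begin{proof}
Let $g\in L^2(M_R;S)$ and put $q=(\chi+E\Rr)g$. Then $(H-w)\chi\Rr g=q$,
that is, $\chi\Rr g=(H-w)^{-1}q$. The section
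\[
f=\Rr g+\chi Kq
\]
is of class $H^2$ on each half of $M_R$. Near $u=0$ it equals
$(H-w)^{-1}q+Kq=(H_P-w)^{-1}q$, so it satisfies \eqref{e:bc} and lies in
$\dom\Delta_P$. On each half-cylinder $(-\partial_u^2+B^2-w)Kq=0$.
Therefore $(\Delta_P-w)f=g+EKq$. Applying $\Rr_P$ gives
$\Rr g+\chi Kq=\Rr_Pg+\Rr_PEKq$, which is \eqref{e:id}.
\end{proof}

\section{Computations in a Single Mode}

We have $K=\bigoplus K_k$, where $K_k=(h_{k,P}-w)^{-1}-(h_k-w)^{-1}$. Put
\[
\ka_k=\sqrt{\la_k^2-w},\qquad a_k(u)=e^{-\ka_k|u|},
\]
and let $b_k$ be equal to $a_k$ on the Robin side and to $0$ on the other
side. We write $a\otimes b$ for the operator in $L^2(\RR)$ with kernel
$a(u)b(v)$. Its trace is $\int ab\,du$, and its trace norm is
$\|a\otimes b\|_1=\|a\|\,\|b\|$.

\begin{lem}
For every $k$,
\begin{equation}\label{e:K}
K_k=\frac{b_k\otimes b_k}{\ka_k+\e\la_k}-\frac{a_k\otimes a_k}{2\ka_k}.
\end{equation}
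\end{lem}

\begin{proof}
We drop the index $k$. The Green function on the line is
$e^{-\ka|u-v|}/2\ka$. Subtracting $a(u)a(v)/2\ka$ gives the Green function
of the two half-lines with Dirichlet conditions. At $u=0$ on the Robin
side, the operator $d/d|u|-\e\la$ takes the value $b(v)$ on this function,
and the value $-(\ka+\e\la)$ on $b(u)$. Adding $b(u)b(v)/(\ka+\e\la)$
therefore produces the conditions \eqref{e:mode}.
\end{proof}

Formula \eqref{e:K} gives both the error estimate and the main term. We
begin with the error. The space
$L^2(M_R;S)\oplus L^2(\{|u|>R\}\times Y;S)$ contains both $L^2(M_R;S)$ and
$L^2(\RR\times Y;S)$. We extend bounded operators on either subspace by
zero on its orthogonal complement. Constants $C$ are independent of $R$,
$w$ and $k$.

\begin{prop}\label{p:err}
The operator $T(w)=\Rr_P-\Rr-K$ is of trace class, is continuous in
$w\in\ell$ in trace norm, and satisfies
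\begin{equation}\label{e:err}
\|T(w)\|_1\le Ce^{-R|w|^{1/2}/8}.
\end{equation}
\end{prop}

\begin{proof}
Write $\chi=1-(1-\chi)$ in both factors of \eqref{e:id} and expand. One
term is $K$. Every other term has the form
\[
\pm AKA',\qquad A,A'\in\{1,\ 1-\chi,\ E\},\quad (A,A')\ne(1,1),
\]
possibly multiplied by $\Rr_P$ on the left and by $\Rr$ on the right. By
\eqref{e:dist} these resolvents have norm at most $1/c$, so it suffices to
estimate $AKA'=\bigoplus AK_kA'$.

We have $\re\ka_k^2\ge\la_k^2/2$ and, by \eqref{e:dist},
$|\ka_k|^2\ge|w|$. In particular $|\arg\ka_k|<\pi/4$, and
\begin{equation}\label{e:kappa}
\re\ka_k\ge|\ka_k|/\sqrt2\ge\tfrac14\bigl(\la_k+|w|^{1/2}\bigr).
\end{equation}
Let $a$ be $a_k$ or $b_k$. The function $1-\chi$ and the coefficients of
$E$ vanish for $|u|\le R-1$, so
\[
\|a\|\le C,\qquad
\|(1-\chi)a\|+\|Ea\|\le C|\ka_k|\,e^{-(R-1)\re\ka_k},
\]
and the last expression is bounded by \eqref{e:kappa}. The formal transpose
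of $E$ is $-E$, so $A(a\otimes a)A'=\pm Aa\otimes A'a$. Both coefficients
in \eqref{e:K} have modulus at most $1/|\ka_k|$. Since $R-1\ge R/2\ge1$, we
conclude that
\[
\|AK_kA'\|_1\le Ce^{-(R-1)\re\ka_k}\le Ce^{-\la_k/4}\,e^{-R|w|^{1/2}/8}.
\]
The series $\sum e^{-\la_k/4}$ converges because $\z_{B^2}(s)$ does for
large $s$. Summing over $k$ proves \eqref{e:err}. The sum converges
uniformly in $w$, which gives the continuity.
\end{proof}

Now we turn to the main term. If $A\ge2c$ is self-adjoint and $\re s>0$,
then Cauchy's formula and the spectral theorem give
\begin{equation}\label{e:power}
A^{-s}=\frac1{2\pi i}\int_\ell w^{-s}(A-w)^{-1}\,dw ,
\end{equation}
and the integral converges in norm by \eqref{e:dist}. The function
\[
L(w)=\ln\Bigl(1+\frac1{\sqrt{1-w}}\Bigr)
\]
is holomorphic for $\re w<1$ and is $O(|w|^{-1/2})$ at infinity. Hence
\begin{equation}\label{e:F}
F(s)=-\frac{s}{2\pi i}\int_{\re w=x}w^{-s-1}L(w)\,dw
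\end{equation}
is holomorphic for $\re s>-\frac12$ and does not depend on $x\in(0,1)$.

\begin{prop}\label{p:main}
For $\re s>0$,
\[
\Tr\bigl(h_{k,P}^{-s}-h_k^{-s}\bigr)=\e\,F(s)\,\la_k^{-2s}.
\]
Moreover $F(0)=0$ and $F'(0)=-\ln2$.
\end{prop}

\begin{proof}
By \eqref{e:K} and \eqref{e:kappa} we have $\|K_k\|_1\le C/|w|$, so the
trace may be taken under the integral sign when \eqref{e:power} is applied
to $h_{k,P}^{-s}-h_k^{-s}$. Since $\e$ is $0$ or $1$, formula \eqref{e:K}
gives
\[
\Tr K_k=\frac1{2\ka_k}\Bigl(\frac1{\ka_k+\e\la_k}-\frac1{\ka_k}\Bigr)
=-\e\,\frac{d}{dw}\,L(w/\la_k^2).
\]
Integrating by parts and then substituting $w\mapsto\la_k^2w$, we find
\[
\Tr\bigl(h_{k,P}^{-s}-h_k^{-s}\bigr)
=-\frac{\e s}{2\pi i}\int_\ell w^{-s-1}L(w/\la_k^2)\,dw
=\e\,F(s)\,\la_k^{-2s}.
\]
The factor $s$ in \eqref{e:F} shows that $F(0)=0$. Closing the contour to
the left, we get
\[
F'(0)=-\frac1{2\pi i}\int_{\re w=x}\frac{L(w)}{w}\,dw=-L(0)=-\ln2 .
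\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zeta}]
Invertibility follows from Proposition \ref{p:gap}. Let $\re s>n/2$.
Applying \eqref{e:power} to our four operators, we obtain
\[
\Delta_P^{-s}-\Delta^{-s}
=\bigoplus_k\bigl(h_{k,P}^{-s}-h_k^{-s}\bigr)
+\frac1{2\pi i}\int_\ell w^{-s}\,T(w)\,dw .
\]
The left side is of trace class, and so is the integral, by Proposition
\ref{p:err}. Hence the direct sum is of trace class too. Its trace is the
sum of the traces of its blocks, which is $\e F(s)\z_{B^2}(s)$ by
Proposition \ref{p:main}. This proves \eqref{e:zeta} for $\re s>n/2$, with
\[
\theta_R(s)=\frac1{2\pi i}\int_\ell w^{-s}\Tr T(w)\,dw .
\]
Since $R\ge2$ and $|w|\ge c$, the estimate \eqref{e:err} gives
\[
|\Tr T(w)|\le Ce^{-\delta R}\,e^{-|w|^{1/2}/8},\qquad \delta=\sqrt c/16 .
\]
Thus $\theta_R$ is entire and is $O(e^{-\delta R})$ uniformly on compact
sets. By analytic continuation \eqref{e:zeta} holds for $\re s>-\frac12$.
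This proves Theorem \ref{t:zeta}, and with it Theorems \ref{t:chiral} and
\ref{t:aps}.
\end{proof}

\end{document}
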